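# Funnel sections and descriptive set theory: complexity, unions and dependence on the embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A funnel section is the set of values taken at a fixed time by the solutions of a Cauchy problem with continuous right-hand side. We prove that for every $m\ge3$ the funnel sections form a $\mathbf\Sigma^1_1$-complete subset of the hyperspace of $\mathbb R^m$, so that no Borel condition characterizes them. We prove that in every dimension the union of two intersecting funnel sections is a funnel section. We prove that each of $\mathbb R^4$ and $\mathbb R^5$ contains two homeomorphic continua exactly one of which is a funnel section. The last two results answer questions of Pugh and Wu.

## 1. Introduction

When $f$ is only continuous, the Cauchy problem $y'=f(t,y)$, $y(0)=z$ in $\mathbb R^m$ may have many solutions. Their values at time $1$ form a *funnel section*. Kneser [7] proved that every funnel section is a continuum, and the funnel problem asks which continua occur.

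Pugh [10] showed that a circle together with a spiral converging to it does not occur. He also showed that compact connected piecewise smooth polyhedra do occur, as does every continuum whose complement is diffeomorphic to that of a point. Rogers [12] studied the shape of funnel sections. Pugh and Wu [11] added the Jordan curves that are pierced by a smooth arc. They proved that Peano continua, and connected unions of two funnel sections, become funnel sections when the dimension is raised by one. They asked whether unions can be obtained without raising the dimension, and whether being a funnel section is a topological property or depends on the embedding in $\mathbb R^m$.

Andretta and Marcone [2] measured the difficulty of problems about continuous ODEs by their descriptive complexity. They proved, for instance, that the scalar Cauchy problems with a global solution form a $\mathbf\Sigma^0_4$-complete set. Their lower bounds come from a prescribed system of solution curves containing infinitely many switches, each governed by the parameter of the reduction. Their upper bounds come from splicing solutions and passing to limits. We apply both devices to the funnel problem.

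We show that for $m\ge3$ the set of funnel sections is $\mathbf\Sigma^1_1$-complete (theorem 4.5). In particular no condition that quantifies only over countably many finite approximations of a continuum can solve the funnel problem in these dimensions. We answer the question on unions affirmatively for every $m$ (theorem 3.2). We answer the question on topological invariance negatively for $m=4$ and $m=5$ (theorem 5.8). There we construct copies $K_\alpha$, $\alpha\in2^{\mathbb N}$, of a single continuum such that $K_\alpha$ is a funnel section exactly when $\alpha$ is eventually zero.

Several other ideas are borrowed. Unbounded winding is the obstruction in Pugh's spiral. Closing a gap by a motion of bounded speed comes from [11]. Counting crossings by a cohomology class on pairs of points goes back to van Kampen. Linking obstructions to realizing a map by a pseudo-isotopy were developed by Melikhov [8], following Keldysh and Sikkema. In [8] the domain of the map is given, whereas here the equation is free to choose the space of solutions and to let solutions merge and branch. Most of section 5 deals with this freedom.

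Section 2 fixes the notation. Sections 3, 4 and 5 treat unions, complexity and embeddings, and can be read independently.

## 2. Notation and preliminary results

$\mathbf K(\mathbb R^m)$ is the space of nonempty compact subsets of $\mathbb R^m$ with the Hausdorff metric. We follow [6] for descriptive set theory and [9] for continua. The quantifier $\forall^\infty$ means "for all but finitely many". Cohomology is Čech cohomology with rational coefficients, and $H^*_c$ denotes compact supports [4].

**Definition 2.1.** Let $\mathcal V_m$ be the set of continuous maps $f:[0,1]\times\mathbb R^m\to\mathbb R^m$ with compact support. For $f\in\mathcal V_m$ and $a\le b$, let $R^f_{a,b}(z)$ be the set of values $y(b)$ of the solutions of $y'=f(t,y)$ with $y(a)=z$. A relation of the form $R^f_{0,1}$ is a *transition*. The set of funnel sections is
$$\mathcal F_m=\{R^f_{0,1}(z)\mid f\in\mathcal V_m,\ z\in\mathbb R^m\}.$$

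Every solution extends to $[0,1]$, and two solutions that meet can be spliced at the meeting time. By the Ascoli–Arzelà theorem, a bounded sequence of $C^1$ curves with $\sup|y_k'-f(t,y_k)|\to0$ has a subsequence converging to a solution. In particular the relation $w\in R^f_{a,b}(z)$ is closed in $(a,z,b,w)$.

We use two classical theorems.

**Theorem 2.2** (Aronszajn [3]). *For $f\in\mathcal V_m$, the space of solutions on $[a,1]$ with $y(a)=z$ is homeomorphic to the intersection of a decreasing sequence of compact absolute retracts.*

Thus this space is a continuum, its $H^1$ vanishes, and every map from it to a circle lifts to the line.

**Theorem 2.3** (Pugh [10]). *A continuum in $\mathbb R^m$ whose complement is diffeomorphic to $\mathbb R^m\setminus\{0\}$ belongs to $\mathcal F_m$.*

Call a set *smoothly cellular* if it is the intersection of a sequence of smoothly embedded closed $m$-balls, each in the interior of the preceding one. By the disc theorem, consecutive balls cobound a collar. Hence theorem 2.3 applies to smoothly cellular sets.

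**Proposition 2.4.** *Inverses and compositions of transitions are transitions. Hence the image of a funnel section under a transition is a funnel section.*

*Proof.* For inverses, reverse time. Let $c(t)=3t^2-2t^3$. The field $c'(t)f(c(t),y)$ has the same transition as $f$ and vanishes at $t=0,1$. Two such fields can be run in succession and rescaled to $[0,1]$. □

## 3. Unions of funnel sections

We first remove all branching outside the funnel. The lemma may well be folklore.

**Lemma 3.1.** *If $A\in\mathcal F_m$, there are a transition $R$ and a point $z_0$ such that $R(z_0)=A$ and, for every $z$, the set $R(z)$ is a single point or is contained in $A$.*

*Proof.* Let $A=R^f_{0,1}(z_0)$. The funnel $F=\{(t,z)\mid z\in R^f_{0,t}(z_0)\}$ is compact. By splicing, solutions that start in $F$ stay in $F$. Let $d$ be the distance to $F$.

By compactness, for each $k\geq1$ there is $\varepsilon_k\in(0,1/k)$ with the following property: a $C^1$ curve that starts in $F$ and satisfies $|y'-f(t,y)|\le\varepsilon_k$ keeps $d<1/k$. Choose a continuous $\eta:(0,\infty)\to(0,\infty)$ with $\eta(u)\le\varepsilon_k$ whenever $u\le1/k$. A partition of unity gives $\tilde f\in\mathcal V_m$ which equals $f$ on $F$, and off $F$ is smooth and satisfies $|\tilde f-f|\le\eta(d)$.

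A solution for $\tilde f$ that starts in $F$ cannot have a first time at which $d=1/k$. It therefore stays in $F$, and so $R=R^{\tilde f}_{0,1}$ satisfies $R(z_0)=A$. A solution that starts outside $F$ is unique until it reaches $F$. If it never does, $R(z)$ is a point. If it does, $R(z)\subseteq A$. □

**Theorem 3.2.** *If $A,B\in\mathcal F_m$ and $A\cap B\ne\emptyset$, then $A\cup B\in\mathcal F_m$.*

*Proof.* Take $R$ and $z_0$ from lemma 3.1. By proposition 2.4 the set $K=R(R^{-1}(B))$ is a funnel section. It contains $B$, since solutions extend backwards. It contains $A$, since $z_0\in R^{-1}(B)$. If $z\in R^{-1}(B)$, then $R(z)$ is a point of $B$ or a subset of $A$. Hence $K=A\cup B$. □

As observed in [11], the case $m=2$ implies that every planar Jordan curve belongs to $\mathcal F_2$.

## 4. The complexity of the set of funnel sections

The next lemma allows us to run infinitely many autonomous equations in succession, each for an arbitrarily long time.

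**Lemma 4.1.** *For $n\ge0$ let $\tau_n>0$, and let $v_n$ be a continuous vector field on $\mathbb R^m$ vanishing outside the ball of radius $6\cdot4^{-n}$ about $0$. Put $t_n=1-2^{-n}$. There is $f\in\mathcal V_m$ such that $R^f_{t_n,t_{n+1}}$ is the time $\tau_n$ relation of $y'=v_n(y)$, for every $n$.*

*Proof.* Fix $n$, put $\varrho=6\cdot4^{-n}$, and divide $[t_n,t_{n+1}]$ into thirds. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $0<\lambda<1$.

On the first third use the field generating the diffeotopy $y\mapsto(1-\mu(t)\chi(|y|/\varrho))y$. Here $\mu$ increases from $0$ to $1-\lambda$, with $|\mu'|=O(2^n)$ and $\mu'=0$ at the ends. This field has norm $O(2^{-n})$, uniformly in $\lambda$. On the last third undo the diffeotopy.

On the middle third use $c(t)\lambda v_n(y/\lambda)$, where $c$ is continuous, positive inside, zero at the ends, and has integral $\tau_n$. This is the conjugate of $c(t)v_n$ by the diffeomorphism just produced, so the total relation is the required one. For small $\lambda$ its norm is at most $2^{-n}$. Hence setting $f(1,\cdot)=0$ gives $f\in\mathcal V_m$. □

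We now associate a continuum in $\mathbb R^3$ with each tree on $\mathbb N$. For $r>0$ and $\theta\in[0,1]$ let
$$\gamma_r(\theta)=r(\sin2\pi\theta,\ 1-\cos2\pi\theta).$$
The *edge* of radius $r$ from height $h$ to height $h'$ is $\{(\gamma_r(\theta),h+\theta(h'-h))\mid\theta\in[0,1]\}$. Its ends lie on the vertical axis, and edges of different radii can meet only there. Let $r_n=4^{-n}$. Let $\Gamma_n$ be the edge of radius $r_n$ from $0$ to $0$; we regard it as an edge of *type* $n$.

**Definition 4.2.** Assign distinct integers $p(\kappa)\ge l$ to the nonempty finite sequences $\kappa=(\kappa_1,\dots,\kappa_l)$ of natural numbers. Given $\kappa$, put
$$N_n=2^{n+1}(\kappa_n+1),\qquad L=N_1\cdots N_l,\qquad h_u=\tfrac12\,4^{-p(\kappa)}(1+u/L)\quad(u=0,\dots,L).$$
The points of the axis at heights $h_u$ are the *vertices* of $\kappa$. Those with $u\le L/2$ are *free*.

For $1\le n\le l$, join $h_u$ to $h_{u+L/N_n}$ by an edge of type $n$ whenever both are defined. Let $G_\kappa$ be the union of these edges. Join $0$ to each free vertex by an edge of type $0$, and let $G^0_\kappa$ be the union of these edges. For each $n$, give all these edges of type $n$, as $\kappa$ varies, distinct radii in $(r_n,2r_n)$ converging to $r_n$.

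For a tree $T$ on $\mathbb N$, let $S(T)$ be the set of those $\kappa$ for which no node of $T$ of the same length is coordinatewise at most $\kappa$. Put
$$K_T=\bigcup_{n\ge0}\Gamma_n\ \cup\bigcup_{\kappa\in S(T)}(G_\kappa\cup G^0_\kappa).$$

As $p(\kappa)\to\infty$, the sets $G_\kappa\cup G_\kappa^0$ enter every neighbourhood of the compact set $\bigcup_n\Gamma_n$. Hence $K_T$ is compact. The condition $\kappa\in S(T)$ is clopen in $T$, so $T\mapsto K_T$ is continuous. Notice also that each vertex of $\kappa$ can be reached from a free vertex along at most $N_n$ edges of type $n$, for any chosen $n$ with $1\le n\le l$.

**Lemma 4.3.** *If $T$ has an infinite branch, then $K_T\in\mathcal F_3$.*

*Proof.* We construct for each $n$ a field $v_n$ that moves points along the edges of type $n$.

Let $\Sigma_n$ be the set of pairs (radius, initial height) of the edges of type $n$ in $K_T$. It is compact. By Tietze's theorem there is a continuous function $a_n$ with $|a_n|\le r_n$ whose value at the radius of each such edge is the rise $h'-h$ of that edge.

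The half-space $x_2>0$ has coordinates $(r,\theta,h)$ with $0<\theta<1$. Let $d$ be the distance from $(r,h-\theta a_n(r))$ to $\Sigma_n$. Define $v_n$ on this half-space by
$$r'=0,\qquad \theta'=\max\{0,1-4d/r_n\}\,\frac{\theta(1-\theta)}{\sqrt{\theta(1-\theta)}+d},\qquad h'=a_n(r)\theta',$$
and let $v_n=0$ elsewhere. Where $v_n\neq0$ we have $\frac34r_n\le r\le\frac94r_n$, and $\theta'\le\sqrt{\theta(1-\theta)}$. So $v_n$ is continuous and vanishes on the edges of the other types. It also vanishes outside the ball of radius $6r_n$.

Off the axis, $r$ and $h-\theta a_n(r)$, and hence $d$, are constant along solutions. If $d>0$, then $\theta'\le\theta(1-\theta)/d$, so the solution cannot reach or leave the axis in finite time. If $d=0$, the solution moves along an edge of type $n$ of $K_T$, and a full traversal takes time $\pi$. Thus in bounded time a solution makes finitely many excursions from the axis, all along such edges, and is constant between them. It follows that $K_T$ is forward invariant. A solution may also wait at any point of the axis.

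Let $(b_1,b_2,\dots)$ be a branch of $T$. Apply lemma 4.1 with $\tau_0=\pi$ and $\tau_n=2^{n+1}(b_n+1)\pi$, and start at the origin. All solutions lie in $K_T$ at the times $t_n$, hence also at time $1$.

All free vertices of $K_T$ are reached at time $t_1$. If $\kappa\in S(T)$, then $\kappa_n<b_n$ for some $n$, so $N_n\pi\le\tau_n$. Hence all vertices of $\kappa$ are reached at time $t_{n+1}$. The vertices and the origin are zeros of every $v_k$, so all of them are reached at time $1$.

Now apply lemma 4.1 again with all $\tau_n=\pi$. By waiting at the initial point of an edge of type $n$, a solution can be at any prescribed point of that edge at time $t_{n+1}$. That point is a zero of all later fields. The composition of the two transitions therefore sends the origin to $K_T$. □

**Lemma 4.4.** *If $K_T\times\{0\}\in\mathcal F_m$ for some $m\ge3$, then $T$ has an infinite branch.*

*Proof.* Let $X$ be the space of solutions and $g:X\to K_T$ the evaluation at time $1$, which is onto. Define $\omega_n:K_T\to\mathbb R/\mathbb Z$ to be $\theta$ on the edges of type $n$ and $0$ elsewhere. This map is continuous. By theorem 2.2, $\omega_n\circ g$ lifts to a map $\tilde\omega_n:X\to\mathbb R$. Let $c_n\in\mathbb N$ bound the oscillation of $\tilde\omega_n$.

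We claim that $\kappa=(c_1,\dots,c_l)\notin S(T)$ for every $l$. Suppose otherwise. Let $P:G_\kappa\to[0,1]$ be the height, normalized affinely so that $P=u/L$ at $h_u$. Along an edge of type $n$, the function $P$ changes at rate $1/N_n$ with respect to $\theta$, while the $\omega_k$ with $k\neq n$ are constant. Hence
$$P\circ g-\sum_{n=1}^l\tilde\omega_n/N_n$$
is locally constant on $g^{-1}(G_\kappa)$.

Take a component of $g^{-1}(G_\kappa)$ containing a point where $P\circ g=1$. By the boundary bumping theorem it meets the boundary of $g^{-1}(G_\kappa)$ in $X$. The set $G_\kappa$ minus its free vertices is open in $K_T$, so the component contains a point where $P\circ g\le\frac12$. Therefore
$$\tfrac12\le\sum_{n=1}^l c_n/N_n<\sum_{n\geq1}2^{-n-1}=\tfrac12,$$
a contradiction.

By the claim, $T$ has nodes of every length bounded by $(c_1,c_2,\dots)$. König's lemma gives a branch. □

**Theorem 4.5.** *For every $m\ge3$, the set $\mathcal F_m$ is $\mathbf\Sigma^1_1$-complete in $\mathbf K(\mathbb R^m)$.*

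*Proof.* The fields in $\mathcal V_m$ that vanish for $|y|\ge N$ form a separable Banach space. On its product with $\mathbb R^m$ the map $(f,z)\mapsto R^f_{0,1}(z)$ is upper semicontinuous, hence Borel. Taking the union of the images over $N$ shows that $\mathcal F_m$ is $\mathbf\Sigma^1_1$.

Adding trivial equations, with a cutoff in the new variables, shows that $K\in\mathcal F_3$ implies $K\times\{0\}\in\mathcal F_m$. By lemmas 4.3 and 4.4, the continuous map $T\mapsto K_T\times\{0\}$ reduces the $\mathbf\Sigma^1_1$-complete set of trees with an infinite branch [6, 27.1] to $\mathcal F_m$. □

The continua $K_T$ are one-dimensional, and lemma 4.4 does not use their position in space. Our argument does not determine the complexity of $\mathcal F_2$.

## 5. Embeddings in dimensions four and five

Throughout this section $m\in\{4,5\}$ and $\nu=m-3$. We build a continuum $C$ containing a sequence of discs which every relevant space of solutions must cover essentially. We then identify two points of $C$, and place a switch for each disc near the resulting point.

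**Definition 5.1.** Let $Q$ be a square, and let $D=([0,1]\times\partial Q)\cup(\{1\}\times Q)$. This is a disc with boundary $\{0\}\times\partial Q$, and we call $\{1\}\times Q$ its *cap*. Let $C_n$ consist of $[-1,1]$ and $n$ copies $D_1,\dots,D_n$ of $D$, each attached to $0$ at one boundary point.

Fix a piecewise linear map $\lambda:[0,1]\to[-1,1]$ with $\lambda(0)=\lambda(1)=0$, $\lambda(\frac13)=1$ and $\lambda(\frac23)=-1$. Define $\varphi_n:C_{n+1}\to C_n$ as follows.

1. On $D_1,\dots,D_n$ it is the identity.
2. On $D_{n+1}$ it is $(r,w)\mapsto\lambda(r)$.
3. On $[\frac12,1]$ it is $x\mapsto2x-1$. On $[0,\frac12]$ it is a piecewise linear loop at $0$ in $[0,1]\cup\partial D_1\cup\dots\cup\partial D_n$. This loop passes through $1$ and, for each $i\le n$, goes $n$ times in succession round $\partial D_i$.
4. On $[-1,0]$ it is defined symmetrically.

Let $C$ be the inverse limit, with projections $\pi_n$. Let $p^+,p^-,e\in C$ be the constant threads $1,-1,0$.

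By (1), each $D_i$ may be regarded as a subset of $C$. Its interior $D_i^\circ$ is its own full preimage under $\pi_i$, and so is open in $C$. By (2), the boundaries and the caps of the $D_i$ converge to $e$.

**Lemma 5.2.** *Let $M^\pm$ be subcontinua of $C$ with $p^\pm\in M^\pm$ and $e\notin M^\pm$.*

*(a) The sets $M^+$ and $M^-$ are disjoint from each other and from every $D_i$.*

*(b) A subcontinuum that contains $e$ and meets $M^\pm$ contains $p^\pm$.*

*Proof.* For large $n$ the continuum $\pi_n(M^+)$ contains $1$ and omits $0$, so it lies in $(0,1]$. Similarly $\pi_n(M^-)\subseteq[-1,0)$. This proves (a).

Since $\varphi_n(\frac12)=0$, we have $\pi_{n+1}(M^+)\subseteq(\frac12,1]$ for large $n$. If a continuum $M$ contains $e$ and meets $M^+$, then $\pi_{n+1}(M)\supseteq[0,\frac12]$. Hence $1\in\pi_n(M)$ for large $n$, and $p^+\in M$. The other case is symmetric. □

**Lemma 5.3.** *Let $X$ be a continuum with $H^1(X)=0$. Let $\rho:X\to C$ be continuous, and suppose that $\rho(X)$ contains $e$ and one of $p^\pm$. Then, for every $i$, the map $\rho^*:H^2_c(D_i^\circ)\to H^2_c(\rho^{-1}(D_i^\circ))$ is injective, and $D_i^\circ\subseteq\rho(X)$.*

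*Proof.* Assume $p^+\in\rho(X)$. Let $\psi:X\to D_i$ be $\pi_i\circ\rho$ followed by the retraction that sends $C_i\setminus D_i$ to $0$. Then $\psi$ maps $X'=X\setminus\rho^{-1}(D_i^\circ)$ into $\partial D_i$.

Since $H^1(X)=0$, the coboundary $H^1(X')\to H^2_c(\rho^{-1}(D_i^\circ))$ is injective. So it suffices to show that $\psi$ pulls the generator of $H^1(\partial D_i)$ back to a nonzero class on $X'$. Integral $H^1$ is torsion free. Hence if this class were zero, $\psi|X'$ would lift to the universal cover of $\partial D_i$, and the lift would be bounded.

For $n\ge i$, the set $\pi_{n+1}\rho(X)$ contains $[0,1]$. Choose an arc $J\subset(0,1)$ that $\varphi_n$ winds $n-1$ times round $\partial D_i$. By boundary bumping, some subcontinuum of $X$ is mapped by $\pi_{n+1}\rho$ onto $J$. This subcontinuum lies in $X'$, and the lift varies on it by at least $n-1$ turns. As $n$ is arbitrary, this is a contradiction.

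Finally, if $\rho(X)$ omitted a point of $D_i^\circ$, the generator of $H^2_c(D_i^\circ)$ could be supported off $\rho(X)$ and would pull back to zero. □

We now embed $C$. Write the points of $\mathbb R^m$ as $(s,y)$, with $y\in\mathbb R^{m-1}=\mathbb R^2\times\mathbb R^\nu$, and let $\Lambda=\{|s|+|y|\le1\}$.

**Lemma 5.4.** *The continuum $C$ embeds in $\Lambda$ as a smoothly cellular set, with $p^\pm=(\pm1,0)$ and $e=(0,0)$, so that the following holds. There are numbers $\delta_i\in(0,\frac1{10})$ tending to $0$, and cubes $Y_i=c_i+[-\varepsilon_i,\varepsilon_i]^{m-1}$ not containing $0$, such that $C\cap(\mathbb R\times Y_i)=E_i\cup A_i\subset D_i^\circ$, where*
$$E_i=\{1-\delta_i\}\times\bigl(c_i+[-\varepsilon_i,\varepsilon_i]^2\times\{0\}\bigr),\qquad A_i=\{-1+\delta_i\}\times\bigl(c_i+S_i\times[-\varepsilon_i,\varepsilon_i]^\nu\bigr).$$
*If $m=5$, then $S_i=\{0\}$. If $m=4$, then $S_i$ is the boundary of $[-\varepsilon_i/2,\varepsilon_i/2]^2$, and the annulus $A_i$ separates the cap of $D_i$ from $\partial D_i$.*

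*Proof.* We construct piecewise linear embeddings $j_n:C_n\to\Lambda$ that send $\pm1$ to $(\pm1,0)$, send $0$ to the origin, and send all other points into the interior of $\Lambda$. Let $j_0(x)=(x,0)$. Given $j_n$ and a small $\eta_n>0$, put $i=n+1$. We define $j_i$ within $\eta_n$ of $j_n\circ\varphi_n$.

On $D_1,\dots,D_n$ let $j_i=j_n$. Since $1+2<m$, general position gives a suitable embedding of $[-1,1]$ meeting these discs only at the origin. Let $Z$ be the union of this arc and the discs. Its projection to $\mathbb R^{m-1}$ is nowhere dense. Choose $\delta_i<\eta_n/10$, and choose $c_i$ outside that projection with $|c_i|<\delta_i/2$.

By general position again, there is an arc within $\eta_n/2$ of the path $j_n\circ\lambda$ with these properties:

- it starts at the origin and otherwise lies in $\operatorname{int}\Lambda\setminus Z$;
- it meets the line $\mathbb R\times\{c_i\}$ exactly at $(1-\delta_i,c_i)$ and $(-1+\delta_i,c_i)$;
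- it is parallel to the $y_1$-axis near the first of these points, and to the $y_{m-1}$-axis near the second.

Choose $\varepsilon=\varepsilon_i$ small, in particular so that $Y_i$ misses the projection of $Z$. Thicken the arc to a thin embedded copy of $[0,1]\times Q$. We require that this tube meet $Z$ only at the origin, which lies on $\{0\}\times\partial Q$, and that it meet $\mathbb R\times Y_i$ only near the two chosen points. Near these points we prescribe its cross-sections, relative to the arc.

- At the first point take $[-2\varepsilon,2\varepsilon]\times[0,4\varepsilon]$ in the directions $(y_2,y_3)$.
- At the second point, if $m=4$, take $[-\varepsilon/2,\varepsilon/2]^2$ in the directions $(y_1,y_2)$.
- At the second point, if $m=5$, take $[0,4\varepsilon]\times[-2\varepsilon,2\varepsilon]$ in the directions $(y_1,y_3)$.

Let $j_i|D_i$ be the restriction of this embedding to $D\subset[0,1]\times Q$. Then $j_i(D_i)$ meets $\mathbb R\times Y_i$ in $E_i\cup A_i$, and the compact set $j_i(C_i\setminus D_i^\circ)$ misses $\mathbb R\times Y_i$.

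The polyhedron $j_n(C_n)$ is collapsible. So it lies in the interior of a smooth ball $B_n$ contained in its $2^{-n}$-neighbourhood [5]. Each $\eta_n$ is chosen after $j_n$, so we can make the tails $\sum_{k\ge n}\eta_k$ small enough for three things to hold:

- $j=\lim j_n\circ\pi_n$ is an embedding, as in the Anderson–Choquet theorem [1];
- $j(C)\subset\operatorname{int}B_n$ for every $n$;
- $j(C\setminus D_i^\circ)$ misses $\mathbb R\times Y_i$ for every $i$.

We have $j=j_i$ on $D_i$. The balls $B_n$ converge to $j(C)$, so a subsequence witnesses that $j(C)$ is smoothly cellular. □

From now on we identify $C$ with its image. Since $C\subseteq\Lambda$, the only points of $C$ with $|s|=1$ are $p^\pm$. Moreover $E_i\to p^+$ and $A_i\to p^-$. We write $E_i^\circ$ and $A_i^\circ$ for the interiors of these surfaces, which are open in $C$.

**Definition 5.5.** For $|y|<2$ let
$$\Theta(s,y)=\bigl((2+y_1)\cos\pi s,\ (2+y_1)\sin\pi s,\ y_2,\dots,y_{m-1}\bigr).$$
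This is a local diffeomorphism, and it identifies exactly the points that differ by some $(2k,0)$ with $k\in\mathbb Z$.

Let $\beta_i:E_i\to[0,1]$ be smooth, equal to $0$ near $\partial E_i$ and to $1$ near the concentric square of half the size. For $\alpha\in2^{\mathbb N}$, define $b_\alpha:C\to\mathbb R$ to be $3\delta_i\alpha(i)\beta_i$ on $E_i$ and $0$ elsewhere. For $u\in[0,1]$ and $(s,y)\in C$ put
$$q_\alpha^u(s,y)=\Theta\bigl(s+u\,b_\alpha(s,y),\,y\bigr).$$
Finally let $K_\alpha=q^1_\alpha(C)$.

Every $q^u_\alpha$ identifies $p^+$ with $p^-$. By lemma 5.4, the only other double points occur at $u=\frac23$. They pair a point of $E_i$ with a point of $A_i$ having the same $y$, where $\alpha(i)=1$. Thus every $K_\alpha$ is homeomorphic to $C/\{p^+,p^-\}$. Since $\delta_i\to0$, the map $\alpha\mapsto K_\alpha$ is continuous.

**Lemma 5.6.** *If $\forall^\infty i\ \alpha(i)=0$, then $K_\alpha\in\mathcal F_m$.*

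*Proof.* In this case $b_\alpha$ extends to a smooth function, locally independent of $s$, on a neighbourhood of $C$. Let $\chi:\mathbb R^{m-1}\to[0,1]$ be smooth, with $\chi(0)=1$ and with $\chi=0$ on each $Y_i$ such that $\alpha(i)=1$. Put
$$\Phi_t(s,y)=\Theta\Bigl(\bigl(1-\tfrac12(1-t)\chi(y)\bigr)\bigl(s+b_\alpha(s,y)\bigr),\ y\Bigr),\qquad t\in[0,1].$$
Each $\Phi_t$ is a local diffeomorphism near $C$, and $\Phi_1(C)=K_\alpha$.

For $t<1$ the map $\Phi_t$ is injective on $C$. Indeed, over the cubes $Y_i$ just mentioned it agrees with $q^1_\alpha$, and elsewhere on $C$ the first argument of $\Theta$ lies in $(-1,1)$. In particular $\Phi_0$ embeds a neighbourhood of $C$. So $\Phi_0(C)$ is smoothly cellular and belongs to $\mathcal F_m$.

We finish as in the treatment of diffeotopies of bounded speed in [11]. The velocity field of $\Phi$ is well defined, smooth and bounded near the closed subset $\{(t,\Phi_t(x))\mid t<1,\ x\in C\}$ of $[0,1)\times\mathbb R^m$. Multiply it by a cutoff and change time by $c(t)=3t^2-2t^3$. The result extends by $0$ at $t=1$ to an element of $\mathcal V_m$, whose solutions are unique on $[0,1)$. Its transition sends $\Phi_0(C)$ to $\Phi_1(C)$, and proposition 2.4 applies. □

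For the converse we use the following standard construction. A continuous map $H$ from a locally compact space $W$ to $\mathbb R^m$ with compact zero set determines a class $[H]\in H^m_c(W)$, obtained by pulling back the generator of $H^m(\mathbb R^m,\mathbb R^m\setminus\{0\})$. This class can be computed in any neighbourhood of the zero set. It is compatible with restriction to closed subsets, and is invariant under homotopies whose total zero set is compact.

**Lemma 5.7.** *If $\alpha(i)=1$ for infinitely many $i$, then $K_\alpha\notin\mathcal F_m$.*

*Proof.* Suppose that $K_\alpha=R_{0,1}(z_*)$, where $R=R^f$. Write $q=q^1_\alpha$ and $o=q(p^\pm)$.

*Step 1: restarting the equation.* Consider the pairs $(t,z)$ with $z\in R_{0,t}(z_*)$ and $\{o,q(e)\}\subseteq R_{t,1}(z)$. They form a nonempty compact set. Choose such a pair $(t_0,z_0)$ with $t_0$ maximal. Then $t_0<1$.

Let $X$ be the space of solutions on $[t_0,1]$ starting at $z_0$, and let $g(x)=x(1)$. By splicing, $g(X)\subseteq K_\alpha$, and $g(X)$ contains $o$ and $q(e)$. By maximality,

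$$\text{if } t>t_0 \text{ and } x\in X,\text{ then } R_{t,1}(x(t)) \text{ does not contain both } o \text{ and } q(e). \tag{$*$}$$

*Step 2: lifting to $C$.* Define $\sigma:K_\alpha\to\mathbb R/2\mathbb Z$ by $\sigma(q(s,y))=s$. By theorem 2.2, $\sigma\circ g$ lifts to a map $\tilde\sigma:X\to\mathbb R$. We may assume that $\tilde\sigma$ vanishes at some solution ending at $q(e)$. Define
$$\rho(x)=\begin{cases}p^+&\text{if }\tilde\sigma(x)\ge1,\\ q^{-1}(g(x))&\text{if }|\tilde\sigma(x)|<1,\\ p^-&\text{if }\tilde\sigma(x)\le-1.\end{cases}$$
The map $\rho:X\to C$ is continuous, and $q\circ\rho=g$ on $X_0=\{|\tilde\sigma|\le1\}$. Its image contains $e$ and one of $p^\pm$, so lemma 5.3 applies to it.

Two members of $X$ that agree on $[t,1]$ are within $2\|f\|_\infty(t-t_0)$ of each other, and their values of $\tilde\sigma$ differ by an even integer. Since $\tilde\sigma$ is uniformly continuous, we can fix $t\in(t_0,1)$ such that any two such solutions have the same value of $\tilde\sigma$, and hence of $\rho$.

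*Step 3: choosing neighbourhoods.* Let $\mathcal M$ be the family of subcontinua $M\subseteq C$ such that $q(M)\subseteq R_{t,1}(x(t))$ for some $x\in X$. It is compact in the Hausdorff metric. Let $P^\pm$ be the union of the members of $\mathcal M$ that contain $p^\pm$. Then $P^\pm$ is a continuum, and $e\notin P^\pm$ by $(*)$. By lemma 5.2(a), the sets $P^+$ and $P^-$ are disjoint and miss every $D_i$.

No $M\in\mathcal M$ meets both $P^+$ and $P^-$. If such an $M$ contained $e$, lemma 5.2(b) would contradict $(*)$. If it did not, $P^+\cup M$ and $P^-$ would contradict lemma 5.2(a).

By compactness there are open neighbourhoods $O^\pm$ of $P^\pm$ in $C$, whose closures are disjoint and omit $e$, such that

$$\text{no member of }\mathcal M\text{ meets both }\overline{O^+}\text{ and }\overline{O^-}. \tag{$**$}$$

Choose $i_0$ such that for $i>i_0$ we have $E_i\subset O^+$ and $A_i\subset O^-$, while the boundary and the cap of $D_i$ miss both closures. Shrink $O^\pm$, preserving all this, so that their closures also miss $D_1,\dots,D_{i_0}$. Put
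$$X^\pm=X_0\cap\rho^{-1}\bigl(\overline{O^\pm}\bigr),\qquad\Omega^\pm=X_0\cap\rho^{-1}(O^\pm),\qquad\Omega_i^\pm=\rho^{-1}(D_i\cap O^\pm)\quad(i>i_0).$$
The set $\Omega^\pm$ is open in the compact space $X^\pm$. Each $\Omega_i^\pm$ is clopen in $\Omega^\pm$ and open in $X$.

*Step 4: a homotopy and its zeros.* Define $H:X^+\times X^-\times[t,3]\to\mathbb R^m$ as follows, where $\rho(x)=(s,y)$ and $\rho(x')=(s',y')$:
$$H(x,x',\tau)=\begin{cases}x'(\tau)-x(\tau)&\text{if }t\le\tau\le1,\\ q_\alpha^{2-\tau}(\rho(x'))-q_\alpha^{2-\tau}(\rho(x))&\text{if }1\le\tau\le2,\\ \Theta\bigl((2-\tfrac\tau2)s',y'\bigr)-\Theta\bigl((2-\tfrac\tau2)s,y\bigr)&\text{if }2\le\tau\le3.\end{cases}$$
So we follow the solutions, then undo the switches, and then separate $p^+$ from $p^-$.

There is no zero with $\tau=t$. Suppose that $x(t)=x'(t)$. The solutions agreeing with $x$ on $[t_0,t]$ form a continuum $X'$. It contains the splice of $x$ with $x'$ at time $t$. By step 2, $\rho(X')$ therefore contains both $\rho(x)$ and $\rho(x')$. Moreover $q\rho(X')\subseteq g(X')$, because if $X'$ leaves $X_0$ it contains a solution ending at $o$. Hence $\rho(X')\in\mathcal M$, contrary to $(**)$.

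A zero with $t<\tau\le1$ has $\rho(x)\in P^+$ and $\rho(x')\in P^-$. Indeed, by splicing at time $\tau$, the continuum $L=R_{t,1}(x(t))$ contains $g(x)$ and $g(x')$. The components of $q^{-1}(L)$ belong to $\mathcal M$. By $(**)$, the points $\rho(x)$ and $\rho(x')$ lie in different components. Since $L$ is connected and $q$ identifies only $p^+$ and $p^-$, every component contains one of these two points. By $(**)$ again, the component of $\rho(x)$ contains $p^+$ and that of $\rho(x')$ contains $p^-$.

For $1\le\tau\le2$, a zero has either $(\rho(x),\rho(x'))=(p^+,p^-)$, or $\tau=\frac43$ and $(\rho(x),\rho(x'))\in E_i^\circ\times A_i^\circ$ for some $i>i_0$ with $\alpha(i)=1$. There is no zero with $\tau>2$.

Consequently the zero set of $H$ is a compact subset of $\Omega^+\times\Omega^-\times(t,3)$. By the Künneth formula, $H$ defines a class in
$$H^m_c\bigl(\Omega^+\times\Omega^-\times(t,3)\bigr)\cong\bigoplus_{a+b=m-1}H^a_c(\Omega^+)\otimes H^b_c(\Omega^-).$$
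Write its component of bidegree $(2,\nu)$ as a finite sum $\xi=\sum_{l=1}^N\xi_l^+\otimes\xi_l^-$.

*Step 5: the rank of $\xi$.* Let $I=\{i>i_0\mid\alpha(i)=1\}$. For $i,k\in I$ we restrict $\xi$ to $\Omega_i^+\times\Omega_k^-$. If $i\ne k$, then $H$ has no zeros there, so the restriction vanishes.

If $i=k$, the only zeros are those at $\tau=\frac43$. Near them $\Theta$ is a diffeomorphism, so up to sign we may compute the class in the coordinates $(s,y)$. Write the $y$-coordinates of $\rho(x)$ and $\rho(x')$ as $c_i+(w,0)$ and $c_i+(w',z')$. Since $\beta_i=1$ near the zeros, the map to be considered is
$$\bigl(2\delta_i-3\delta_i(2-\tau),\ w'-w,\ z'\bigr).$$
Deforming $w'$ linearly to $0$ keeps the zero set compact, with $w$ in the square where $\beta_i=1$. Hence the restriction of $\xi$ is $\pm u_i\otimes v_i$. Here $u_i\in H^2_c(\Omega_i^+)$ and $v_i\in H^\nu_c(\Omega_i^-)$ are obtained by pulling back the generators for the open cubes under $w$ and $z'$, and extending by zero.

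We check that these classes are nonzero. The image of $u_i$ in $H^2_c(\rho^{-1}(D_i^\circ))$ is the pullback of a generator of $H^2_c(D_i^\circ)$. So $u_i\ne0$ by lemma 5.3. If $m=5$, the same argument gives $v_i\ne0$.

If $m=4$, let $\zeta$ be the function on $C\setminus A_i^\circ$ that equals $1$ on the part of $D_i$ containing the cap and $0$ elsewhere. It is locally constant. Up to sign, $v_i$ is the coboundary of $\zeta\circ\rho\in H^0(X\setminus\Omega_i^-)$. As $X$ is connected, only constant functions have zero coboundary. By lemma 5.3, $\rho(X)$ contains $e$ and the cap of $D_i$, and neither meets $O^-$. So $\zeta\circ\rho$ is not constant, and again $v_i\ne0$.

Choose linear functionals $\ell_i^\pm$ on $H^2_c(\Omega_i^+)$ and $H^\nu_c(\Omega_i^-)$ with $\ell_i^+(u_i)=\ell_i^-(v_i)=1$. The matrix
$$\Bigl(\sum_{l=1}^N\ell_i^+\bigl(\xi_l^+|\Omega_i^+\bigr)\,\ell_k^-\bigl(\xi_l^-|\Omega_k^-\bigr)\Bigr)_{i,k\in I}$$
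has rank at most $N$. But we have shown that it is diagonal with entries $\pm1$, and $I$ is infinite. This contradiction completes the proof. □

**Theorem 5.8.** *Let $m\in\{4,5\}$. There is a continuous family $(K_\alpha)_{\alpha\in2^{\mathbb N}}$ of mutually homeomorphic two-dimensional continua in $\mathbb R^m$ such that*
$$K_\alpha\in\mathcal F_m\iff\forall^\infty i\ \alpha(i)=0.$$
*In particular, being a funnel section in $\mathbb R^m$ is not a topological property.*

*Proof.* Combine lemmas 5.6 and 5.7 with the observations following definition 5.5. □

The restriction $m\le5$ enters in step 5. The two classes that cross have degrees adding up to $m-1$, and we can force them to survive on $X$ only because they are coboundaries of classes of degree $0$ or $1$.

## References

[1] R. D. Anderson and G. Choquet, *A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits*, Proc. Amer. Math. Soc. 10 (1959), 347–353.

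[2] A. Andretta and A. Marcone, *Ordinary differential equations and descriptive set theory: uniqueness and globality of solutions of Cauchy problems in one dimension*, Fund. Math. 153 (1997), 157–190; arXiv:math/9609204.

[3] N. Aronszajn, *Le correspondant topologique de l'unicité dans la théorie des équations différentielles*, Ann. of Math. 43 (1942), 730–738.

[4] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[5] M. W. Hirsch, *Smooth regular neighborhoods*, Ann. of Math. 76 (1962), 524–530.

[6] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[7] H. Kneser, *Über die Lösungen eines Systems gewöhnlicher Differentialgleichungen, das der Lipschitzschen Bedingung nicht genügt*, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1923), 171–174.

[8] S. A. Melikhov, *On maps with unstable singularities*, Topology Appl. 120 (2002), 105–156; arXiv:math/0101047.

[9] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

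[10] C. C. Pugh, *Funnel sections*, J. Differential Equations 19 (1975), 270–295.

[11] C. Pugh and C. Wu, *Jordan curves and funnel sections*, J. Differential Equations 253 (2012), 225–243; arXiv:1102.2644.

[12] J. T. Rogers, Jr., *The shape of a cross-section of the solution funnel of an ordinary differential equation*, Illinois J. Math. 21 (1977), 420–426.
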